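# Equitable factorizations without orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasanvand proved that, under a congruence condition on the degrees, every $(3k-3)$-edge-connected graph decomposes into $k$ factors whose degrees at each vertex differ by at most one. His proof rests on theorems about orientations modulo $k$. We give a short proof from first principles that uses no orientations: spanning trees fix the parities of the degrees, and swapping two colours along trails does the rest. The proof also lowers the required edge-connectivity to $2k-2$.

## 1. Introduction

Graphs are finite and may have loops and parallel edges. Each edge consists of two *half-edges*, and the degree $d(v)$ is the number of half-edges at $v$. Throughout, $k$ is a positive integer.

A *colouring* of $G=(V,E)$ is a partition of $E$ into classes $E_1,\dots,E_k$, possibly empty. Equivalently, it is a decomposition of $G$ into $k$ factors. We write $d_i(v)$ for the degree of $v$ in $(V,E_i)$.

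A list of $k$ integers is *balanced* if any two entries differ by at most $1$. Equivalently, every entry differs from the mean by less than $1$. Up to order, there is exactly one balanced list with a given sum. A colouring is *equitable* if $d_1(v),\dots,d_k(v)$ is balanced for every vertex $v$.

Here is the main theorem of [3] in its strongest form.

**Theorem 1** (Hasanvand [3, Theorems 1.4 and 3.3]). *Suppose that $G$ is*

- *$(3k-3)$-edge-connected, or*
- *a graph with $2k-2$ edge-disjoint spanning trees, or*
- *loopless, $(2k-1)$-edge-connected and essentially $(3k-3)$-edge-connected.*

*If some $Z\subseteq V$ satisfies $|E|\equiv\sum_{v\in Z}d(v)\pmod k$, then $G$ has a colouring such that, for all $i$ and $v$,*
$$|d_i(v)-d(v)/k|<1\qquad\text{and}\qquad \bigl||E_i|-|E|/k\bigr|<1 .$$

### Previous proofs

Hasanvand follows Thomassen's method for regular graphs [13]. He orients $G$ so that every vertex has in-degree or out-degree divisible by $k$. He then splits the vertices to obtain a bipartite graph, applies König's edge-colouring theorem, and equalizes the class sizes along alternating paths. The difficulty lies in finding the orientation. It comes from the theorem of Lovász, Thomassen, Wu and Zhang [9] and its refinements in [4].

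Recently Jafari [8] proved that $k$ edge-disjoint spanning trees suffice for such orientations. Substituting this into Hasanvand's argument gives the conclusion for graphs with $k$ edge-disjoint spanning trees, and hence for $2k$-edge-connected graphs. This is the shortest earlier route I know.

Jafari's proof combines a simultaneous approximation lemma, based on work of Alon, Bucić and Davies, with fractional tree packing and rounding. Naserasr [10] reproved the approximation step using weighted random spanning trees and energy minimization. With either version, one still needs the tree-packing theorem, König's theorem and the equalizing step.

### What is new

**Theorem 2.** *Suppose that $G$ is $(2k-2)$-edge-connected or has $k-1$ edge-disjoint spanning trees. If some $Z\subseteq V$ satisfies $|E|\equiv\sum_{v\in Z}d(v)\pmod k$, then $G$ has an equitable colouring in which $|E_1|,\dots,|E_k|$ is balanced.*

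Each of the three hypotheses of Theorem 1 immediately implies the hypothesis of Theorem 2. So Theorem 2 contains Theorem 1 at full strength.

The proof occupies Section 2 and quotes no theorem. It removes both the orientation theorem and König's theorem from the argument. Its main observation is that any colouring can be made nearly equitable while preserving, at each vertex, the *number* of colours of odd degree. If those numbers are correct at the start, the result is exactly equitable. Thus only a problem modulo $2$ has to be solved.

The tools are classical. Lemma 3 is due to Nash-Williams [11] and Tutte [14], and I include the standard exchange proof (cf. [2]) for completeness. Fixing parities inside disjoint spanning trees is the idea behind Jaeger's 4-flow theorem [7]. Balancing two colours at a time is the traditional method for equitable colourings; see de Werra [1]. When all colour degrees are even, Lemma 4(a) gives a theorem of Hilton [6]. Lemma 4(b) is the usual equalizing argument, also used in [3].

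## 2. The proof

**Lemma 3.** *Every $2s$-edge-connected graph has $s$ edge-disjoint spanning trees.*

*Proof.* Assume $s\ge1$, and take edge-disjoint forests $F_1,\dots,F_s$ with as many edges in total as possible. By maximality, an unused edge closes a cycle in every $F_i$. An *exchange* adds an unused edge to some $F_i$ and deletes any one edge of the resulting cycle. This gives another maximum family. Let $D$ be the set of edges that are unused in some family reachable by zero or more exchanges.

The cycle in any such exchange lies in $D$, since any of its edges could be deleted. So exchanges do not alter which vertices are connected in $F_i\cap D$. Each $e\in D$ is unused in some reachable family, and there its ends are connected in every $F_i\cap D$. The same therefore holds in the original family. Thus each $F_i$ contains a spanning tree of every component of $(V,D)$.

Suppose $(V,D)$ has $p\ge2$ components. By edge-connectivity, at least $sp$ edges join different components. They lie outside $D$, so all are used. But each forest $F_i$ contains at most $p-1$ of them, a contradiction. So $p=1$, and every $F_i$ is a spanning tree. ∎

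For a colouring, let $o(v)$ be the number of colours $i$ for which $d_i(v)$ is odd.

**Lemma 4.** *Any colouring of any graph can be replaced by one that has the same value of $o(v)$ at every vertex and satisfies the following.*

*(a) $|d_i(v)-d_j(v)|\le2$ for all $i,j,v$.*

*(b) If the new colouring is equitable, then $|E_1|,\dots,|E_k|$ is balanced.*

*Proof.* Among the colourings with the given values $o(v)$, choose one minimizing $\Phi=\sum_{v,i}d_i(v)^2$ and, subject to that, minimizing $\Psi=\sum_i|E_i|^2$. Recall that when $x+y$ is fixed, $x^2+y^2$ is a strictly increasing function of $|x-y|$.

Fix two colours, red and blue, with degrees $r(u)$ and $b(u)$, and ignore all other edges. At each vertex $u$, form as many disjoint pairs of a red and a blue half-edge as possible. The remaining $|r(u)-b(u)|$ half-edges all have the same colour; call them the *surplus* at $u$. Pair these among themselves, leaving at most one unpaired.

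> $(*)$ Suppose we swap red and blue on some edges so that, in each pair at $u$, both half-edges change colour or neither does. Then $|r(u)-b(u)|$ does not increase, and $o(u)$ does not change.

Indeed, red–blue pairs stay red–blue, so only the original surplus can contribute to the new difference. If $r(u)+b(u)$ is odd, exactly one of $r(u),b(u)$ is odd both before and after the swap. If it is even, all half-edges at $u$ are paired. Then an even number of them change colour, and both parities are preserved. This proves $(*)$.

Linking edges through paired half-edges partitions the red and blue edges into trails. Each trail either closes up or has two unpaired half-edges as its *ends*. Swapping colours on whole trails treats the two members of every pair alike.

(a) Suppose $\delta=r(v)-b(v)\ge3$ for some $v$. Leave the surplus at $v$ unpaired when forming the trails, so that these $\delta$ red half-edges are the ends at $v$. Choose a trail with both ends at $v$ or, if there is none, two trails with one end each at $v$. Swap the colours on the chosen trails.

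Exactly two surplus half-edges at $v$ turn blue, so $r(v)$ falls by $2$ and $b(v)$ rises by $2$. Hence $o(v)$ is unchanged, and $|r(v)-b(v)|$ becomes $|\delta-4|<\delta$. At every other vertex $(*)$ applies. So all values $o(u)$ are preserved and $\Phi$ decreases, a contradiction.

(b) Suppose the colouring is equitable and there are at least two more red edges than blue edges. Every surplus has size at most $1$, so all pairs are red–blue and the colours alternate along each trail. Some trail therefore has exactly one more red edge than blue edges. Swap its colours. By $(*)$, this preserves all values $o(u)$ and does not increase $\Phi$. But it decreases $\Psi$, a contradiction. ∎

**Proof of Theorem 2.**

*Step 1: choose target degrees.* List the half-edges at the vertices of $Z$, vertex by vertex, and label them cyclically $1,2,\dots,k,1,2,\dots$. Do the same for $V\setminus Z$, starting again from $1$. Let $t_i(v)$ be the number of half-edges at $v$ with label $i$. The half-edges at $v$ are consecutive in their list, so
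$$t_1(v),\dots,t_k(v)\ \text{ is balanced and has sum } d(v). \tag{1}$$

The two lists have lengths $\ell=\sum_{v\in Z}d(v)$ and $2|E|-\ell$. These differ by $2(|E|-\ell)$, a multiple of $2k$. So the numbers of occurrences of a label in the two lists have the same parity. Hence
$$\sum_{v\in V}t_i(v)\ \text{ is even for every } i. \tag{2}$$

*Step 2: match their parities.* By hypothesis or by Lemma 3, $G$ has edge-disjoint spanning trees $T_1,\dots,T_{k-1}$. For each $i<k$, the number of vertices with $t_i(v)$ odd is even, by (2). Pair up these vertices, and let $E_i$ be the symmetric difference of the paths in $T_i$ joining the pairs. Let $E_k$ consist of all remaining edges of $G$. Then
$$d_i(v)\equiv t_i(v)\pmod 2$$
for all $v$ and all $i<k$. This also holds for $i=k$, because both lists have sum $d(v)$.

*Step 3: balance.* Apply Lemma 4 to this colouring, and fix a vertex $v$. The new list $d_1(v),\dots,d_k(v)$ has as many odd entries as $t_1(v),\dots,t_k(v)$. By Lemma 4(a), its entries lie in $\{a-1,a,a+1\}$ for some integer $a$.

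In this list of numbers, replace two entries $a-1,a+1$ by $a,a$ as often as possible. We end with a balanced list of sum $d(v)$, which by (1) is a rearrangement of $t_1(v),\dots,t_k(v)$. So the number of odd entries is the same at the end as at the start. But every replacement raises this number by $2$ if $a$ is odd, and lowers it by $2$ if $a$ is even. Hence no replacement was made, and the list was already balanced.

The colouring is therefore equitable. By Lemma 4(b), its class sizes are balanced. ∎

## 3. Remarks and by-products

Nothing in this section is needed for Theorems 1 and 2.

**Sharpness for $k=3$.** The Petersen graph is $3$-edge-connected and has $15$ edges, so $Z=\emptyset$ satisfies the congruence. An equitable colouring with $k=3$ would be a proper $3$-edge-colouring, which does not exist. So for $k=3$, neither $2k-2$ nor $k-1$ can be lowered in Theorem 2. I make no sharpness claim for larger $k$.

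**The orientations need not exist.** Theorem 2 applies to $K_4$ with $k=3$, since $K_4$ has six edges and two edge-disjoint spanning trees. The orientation used in the earlier proofs would make every vertex a source or a sink, which is impossible in $K_4$.

**The exact degree condition.** In a sequel [5], Hasanvand characterized the degree sequences for which highly edge-connected graphs have equitable colourings. In the notation below, he showed in particular that $R\ge k-1$ suffices for $10(k-1)$-edge-connected graphs. Our proof gives an exact criterion already at edge-connectivity $2k-2$.

**Corollary 5.** *Let $G$ have $k-1$ edge-disjoint spanning trees. Let $q(v)$ be an integer nearest to $d(v)/k$, and put*
$$\rho(v)=|d(v)-kq(v)|,\qquad Q=\sum_v q(v),\qquad R=\sum_v\rho(v).$$
*Then $G$ has an equitable colouring if and only if either $Q$ is even and $R\ge2\max_v\rho(v)$, or $Q$ is odd and $R\ge k$.*

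*Proof.* Steps 2 and 3 use only properties (1) and (2) of the numbers $t_i(v)$. Conversely, the degrees of an equitable colouring have these properties. So we must decide when such numbers exist.

Choosing a list satisfying (1) amounts to choosing the set $A_v$ of $\rho(v)$ colours whose entries differ from $q(v)$ by $1$; the other entries equal $q(v)$. Condition (2) says that the number of sets $A_v$ containing any given colour has the parity of $Q$.

If $Q$ is odd, add a dummy vertex $\infty$ with $\rho(\infty)=k$, so that $A_\infty$ contains every colour. In both cases we now require that every colour lie in an even number of the sets. Let $N$ be the sum of all values of $\rho$, including the dummy if present. Since $R\equiv kQ\pmod2$, the number $N$ is even. The condition in the corollary says exactly that no value of $\rho$ exceeds $N/2$.

This condition is necessary, because each colour in one set must also lie in another.

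Conversely, suppose it holds. List $\rho(v)$ copies of each vertex $v$ consecutively, and join the $j$th entry to the $(j+N/2)$th for $1\le j\le N/2$. This gives a loopless graph with degrees $\rho(v)$. Colour its edges properly with $k$ colours, treating the edges at $\infty$ first and the others greedily. This is possible because $\rho(v)\le k/2$ for $v\ne\infty$, so each of the other edges meets at most $k-2$ further edges. Let $A_v$ be the set of colours at $v$. Each colour class is a matching, so each colour lies in an even number of these sets. ∎

**Parity factorizations.** Lemma 4 also lowers the odd-edge-connectivity in [3, Theorem 4.2] from $3k-2$ to $2k-1$. Here we quote one result. A *parity subgraph* of $G$ is a spanning subgraph whose degrees have the same parities as those of $G$. Shu, Zhang and Zhang [12] proved that if every edge cut of odd size has at least $2s+1$ edges, then $G$ has $s$ edge-disjoint parity subgraphs.

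**Corollary 6.** *Let $k$ be odd, and suppose every edge cut of $G$ of odd size has at least $2k-1$ edges. Then $G$ has a colouring with $d_i(v)\equiv d(v)\pmod 2$ and $|d_i(v)-d(v)/k|<2$ for all $i$ and $v$.*

*Proof.* Take $k-1$ edge-disjoint parity subgraphs. Since $k-1$ is even, the remaining edges form another one. In the resulting colouring, $o(v)=k$ if $d(v)$ is odd, and $o(v)=0$ otherwise. Lemma 4 preserves these values, and part (a) gives $|d_i(v)-d(v)/k|\le 2(k-1)/k<2$. ∎

In a $kr$-regular graph these colour classes are $r$-factors. So Thomassen's factorization theorem for odd $k$ and $r$ [13] also holds with odd-edge-connectivity $2k-1$ in place of $3k-2$.
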